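\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[boxed]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{openq}[theorem]{Open Question}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\best}{v^*}
\newcommand{\algall}{\textsc{all-pairs}}
\newcommand{\algstep}{\textsc{reduce-or-split}}
\newcommand{\algmain}{\textsc{split-select}}
\newcommand{\algscore}{\textsc{score-select}}

\title{Maximum Selection with Optimal Error in Few Rounds\\ of Adversarial Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many rounds of parallel comparisons are needed to select a near-largest of $n$ values when an adaptive adversary decides every comparison between values at most $1$ apart. The smallest error that can be guaranteed in this model is $2$. It was known how to achieve error $2$ with linearly many comparisons in $O(\log n)$ rounds, and error $3$ in $O(\log\log n)$ rounds.

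We show that the optimal error, the optimal order of comparisons and the optimal number of rounds can be achieved together. Our algorithm has error $2$ with probability $1-\delta$, and uses $O(n\log(1/\delta))$ comparisons in $\log_2\log_2 n+O(\log(1/\delta))$ rounds. For constant $\delta$ the number of rounds is optimal up to an additive constant, and a version of the algorithm is optimal in the same sense for every larger budget of comparisons.

We also show that the last unit of error has a price. In two rounds, error $3$ takes $\Theta(n^{4/3})$ comparisons. We prove that error $2$, and every error between $2$ and $3$, takes $\Theta(n^{3/2})$ at any fixed failure probability up to $1/20$.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Many comparisons are reliable only when the two items differ noticeably. A judge may be unable to separate two close entries, and a statistical test may be unable to separate two hypotheses that fit about equally well. Ajtai, Feldman, Hassidim and Nelson~\cite{AFHN} modeled this by letting an adversary answer whenever the two values are within a threshold of each other. We take the threshold to be $1$.

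The exact maximum cannot be identified in this model. The \emph{error} of an algorithm is the gap between the maximum and the value that it selects. Comparing all pairs gives error $2$, and no number of comparisons guarantees less~\cite{AFHN}. Randomization makes error $2$ cheap: Acharya, Falahatgar, Jafarpour, Orlitsky and Suresh~\cite{AFJOS} achieve it with a linear number of comparisons.

\subsection{Selection in rounds}

When comparisons are delegated to people or to remote devices, waiting for the answers can cost more than asking the questions. The comparisons are then issued in batches, called rounds, as in Valiant's parallel comparison model~\cite{Valiant}. Gopi, Kamath, Kulkarni, Nikolov, Wu and Zhang~\cite{GKKNWZ} brought rounds to the adversarial model, in order to reduce interaction in locally private hypothesis selection. They determined the trade-off between rounds and comparisons for error $3$.

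This leaves the case of the optimal error. Can error $2$ be achieved in $O(\log\log n)$ rounds with linearly many comparisons? Does it have the same trade-off as error $3$? We show that the first answer is yes and the second is no. For constant failure probability, the two trade-offs differ by at most a constant number of rounds, and they do differ.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the model, and Section~\ref{sec:results} places our bounds next to the earlier ones. Section~\ref{sec:simple} collects two elementary facts. Section~\ref{sec:algorithms} gives the algorithms, and Section~\ref{sec:lower} proves the lower bound for two rounds. One probability estimate is left to the appendix.

\section{Notation and preliminaries}
\label{sec:prelim}

There are $n$ items, indexed by $1,\ldots,n$, and item $v$ has an unknown real value $x_v$. The values are fixed before the algorithm starts. Let $x^*$ be the largest value, and fix an item $\best$ that has it.

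A \emph{query} is a pair of distinct items, and its answer declares that one of them \emph{beats} the other. The only restriction on the answers is
\begin{equation}
\label{eq:legal}
u\text{ beats }v\quad\Longrightarrow\quad x_u\ge x_v-1.
\end{equation}

In each \emph{round}, the algorithm submits a set of queries and then receives all their answers. The adversary is \emph{adaptive}. It knows the values, the earlier rounds and the whole set of queries of the current round, but not the algorithm's future random choices. Our algorithms work even if a pair can receive different answers in different rounds. The adversaries in our lower bounds never use this freedom.

An algorithm has \emph{error $t$ with failure probability $\delta$} if, for all values and all adversaries, its output $v$ satisfies $x_v\ge x^*-t$ with probability at least $1-\delta$. Bounds on queries and rounds hold in the worst case. We write $\log$ for the binary logarithm and assume $0<\delta\le 1/2$.

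\begin{definition}
An item $v$ is \emph{near} if $x_v\ge x^*-1$, \emph{good} if $x_v\ge x^*-2$, and \emph{bad} if it is not good. A nonempty set of items is \emph{safe} if all its members are good. It is \emph{valid} if it is safe or contains $\best$.
\end{definition}

Three consequences of~\eqref{eq:legal} are used throughout.
\begin{itemize}
\item[(F1)] An item that beats a near item is good.
\item[(F2)] The item $\best$ loses only to near items.
\item[(F3)] A bad item is not near, and neither is any item that it beats.
\end{itemize}

\section{Previous and new results}
\label{sec:results}

Deterministic algorithms with error $2$ need $\Omega(n^{4/3})$ queries, even with no limit on the rounds, and $O(n^{3/2})$ queries suffice~\cite{AFHN}. This problem is equivalent to finding a king in a tournament; see~\cite{ILM} for recent work on it. All algorithms in this paper are randomized.

The algorithm of~\cite{AFJOS} has error $2$ and uses $O(n\log\frac1\delta)$ queries. It draws pivots one after another and can need order $\log n\cdot\log\frac1\delta$ rounds. The $r$-round algorithm of~\cite{GKKNWZ} has error $3$ and uses $O(rn^{1+1/(2^r-1)})$ queries, with constant failure probability. The same paper shows that this exponent is optimal for every constant error. Trevisan~\cite{Trevisan} studies sorting and selection of general ranks in rounds. We know of no earlier algorithm with error $2$ that uses $O(n)$ queries and $o(\log n)$ rounds against an adaptive adversary.

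Our first algorithm, $\algmain$, takes an integer parameter $2\le g\le n$. Theorem~\ref{thm:main} shows that it has error $2$, and uses $O(gn\log\frac1\delta)$ queries in
\[
\log\frac{\log n}{\log g}+O\Big(\log\frac1\delta\Big)
\]
rounds. For constant $\delta$, Lemma~\ref{lem:rounds} shows that no algorithm with this many queries saves more than a constant number of rounds, whatever constant error it is allowed.

A constant number of extra rounds matters when there are only a few. Our second algorithm, $\algscore$, is designed for this case. Theorem~\ref{thm:score} shows that it achieves error $2$ with $O(n^{3/2})$ queries in two rounds and $O(n^{9/7})$ queries in three. Theorem~\ref{thm:lower} shows that the first of these bounds is tight, even for errors just below $3$. Table~\ref{tab:results} lists the bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
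\hline
result & error & rounds & queries\\ \hline
\cite{AFJOS} & $2$ & $O(\log n)$ & $O(n)$\\
\cite{GKKNWZ} & $3$ & $O(\log\log n)$ & $O(n\log\log n)$\\
\cite{GKKNWZ} & $3$ & $2$ & $\Theta(n^{4/3})$\\ \hline
Theorem~\ref{thm:main} & $2$ & $\log\log n+O(1)$ & $O(n)$\\
Theorem~\ref{thm:score} & $2$ & fixed $r$ & $O\big(n^{1+1/(2(3/2)^{r-1}-1)}\big)$\\
Theorems~\ref{thm:score} and~\ref{thm:lower} & $2\le t<3$ & $2$ & $\Theta(n^{3/2})$\\ \hline
\end{tabular}
\caption{Selection against an adaptive adversary, with small constant failure probability}
\label{tab:results}
\end{table}

\section{Simple results}
\label{sec:simple}

Neither result of this section is new in substance. We include short proofs of the forms that we need.

\subsection{A lower bound on the number of rounds}

The next lemma uses Valiant's adversary~\cite{Valiant}, which keeps an independent set of the query graph undefeated. A bound of this kind for adversarial comparators was proved in~\cite{GKKNWZ}.

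\begin{lemma}
\label{lem:rounds}
Let $t\ge1$ and $Q\ge n\ge2$. If an $r$-round algorithm makes at most $Q$ queries and has error $t$ with failure probability $1/3$, then
\[
r\ge\log\frac{\log n}{\log(9Q/n)}-2.
\]
\end{lemma}

\begin{proof}
Give a uniformly random item $\best$ the value $t+1$, and give all other items the value $0$. The algorithm must output $\best$.

The adversary maintains a set $C$ containing $\best$, initially the set of all items. In each round it colors the query graph on $C$ greedily, in the order of the indices, so that a vertex of degree $d$ gets a color in $\{1,\ldots,d+1\}$. It replaces $C$ by the color class $C'$ of $\best$. No query of this round lies inside $C'$. Each query is won by the item that has stayed in $C$ longer, and ties are broken by index. These answers satisfy~\eqref{eq:legal}. Given the answers and the successive sets, $\best$ is uniform on the current set.

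Given the past, the expectation of $\ln(|C|/|C'|)$ is the entropy of the color of $\best$. A positive integer variable with mean $\mu$ has entropy at most $1+\ln\mu$. The entropy of the color is therefore at most
\[
1+\ln\Big(1+\frac{2Q}{|C|}\Big)\le\ln\frac{9Q}{|C|}.
\]
Hence $\EE\ln(9Q/|C|)$ at most doubles in each round, and at the end $\EE\ln(n/|C|)\le2^r\ln(9Q/n)$.

The algorithm succeeds with probability at most $\EE[1/|C|]\le\frac12+\frac12\Pr(|C|=1)$. So $\Pr(|C|=1)\ge\frac13$, and $\frac13\ln n\le2^r\ln(9Q/n)$.
\end{proof}

\subsection{Comparing all pairs}

The procedure $\algall(U)$ queries all pairs of $U$ in one round and returns an item with the most wins.

\begin{lemma}[\cite{AFHN,AFJOS}]
\label{lem:all}
The value returned by $\algall(U)$ is within $2$ of the largest value in $U$. In particular, if $U$ is valid, then the output is good.
\end{lemma}

\begin{proof}
Let $u$ have the largest value in $U$, and suppose that $x_v<x_u-2$. Then $u$ beats $v$ and every item that $v$ beats, so $u$ has more wins than $v$.
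\end{proof}

For comparison with Section~\ref{sec:lower}, we recall the method of~\cite{GKKNWZ} for error $3$ in two rounds. Split the items at random into groups of size about $n^{1/3}$, and query all pairs inside each group. Then run $\algall$ on the undefeated items together with about $n^{2/3}$ random items. If at most $\sqrt n$ items are near, then $\best$ is undefeated with probability $1-o(1)$. Otherwise the sample contains a near item with probability $1-o(1)$. So $O(n^{4/3})$ queries give error $3$ with failure probability $o(1)$.

\section{Algorithms}
\label{sec:algorithms}

This section has three parts.
\begin{itemize}
\item {\bf Reduce or split}, in Section~\ref{sec:step}, is a one-round subroutine. It either shrinks a valid set by a prescribed factor or finds two valid sets, at least one of which is safe.
\item {\bf Selection by splitting}, in Section~\ref{sec:main}, iterates the subroutine to obtain the optimal number of rounds up to an additive term.
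\item {\bf Selection by scores}, in Section~\ref{sec:score}, works within a prescribed small number of rounds.
\end{itemize}

\subsection{Reduce or split}
\label{sec:step}

We use the following dichotomy from~\cite{AFJOS}. If near items are rare, then $\best$ survives random knock-out matches. If they are common, then a random pivot is likely to be near, and the items that beat it are good. That paper applies the pivots one at a time, drawing each from the items that beat the previous one. To shrink the set by a factor $h$ in one round, we must apply order $h$ pivots together, and then it can happen that no item beats them all.

\begin{example}
Let the pivots be $p$ and $q$, with values $1$ and $2$. Let one other item have value $3$ and all remaining items have value $0$. The adversary lets $p$ beat $q$, lets every non-pivot beat $p$, and lets $q$ beat every non-pivot. Applying the pivots in the order $p,q$ discards the near pivot $q$ before it is used, and keeps all the bad items.
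\end{example}

Our subroutine examines which pivots each item beats. If there are two different maximal patterns, then $\best$ has at most one of them, and the other can belong only to good items.

\begin{algorithm}[ht]
\caption{$\algstep$}
\textbf{input:} a set $U$ of size $m$, integers $2\le h<m$ and $d\ge1$\\
\qquad draw $4hd$ items of $U$ independently and uniformly, and let $P$ be the set drawn\\
\qquad $d$ times independently, cut a random permutation of $U$ into $\lceil m/h\rceil$ groups of size at most $h$\\
\qquad in one round, compare each $p\in P$ with the rest of $U$, and all pairs inside each group\\
\qquad for $v\in U$, let $\pi(v)=\{p\in P: v=p\text{ or }v\text{ beats }p\}$\\
\qquad let $F=\{v\in U:\pi(v)=P\}$\\
\qquad \textbf{if} $F\ne\emptyset$ \quad (\emph{reduction})\\
\qquad\qquad let $K$ be the items undefeated within their group in at least $d/2$ of the partitions\\
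\qquad\qquad \textbf{output} $F\cap K$ if it is nonempty, and otherwise a one-element subset of $F$\\
\qquad \textbf{else} \quad (\emph{split})\\
\qquad\qquad choose $v_1\in U$ with $|\pi(v_1)|$ largest, and choose $p\in P\setminus\pi(v_1)$\\
\qquad\qquad choose $v_2\in U$ with $|\pi(v_2)|$ largest subject to $p\in\pi(v_2)$\\
\qquad\qquad \textbf{output} the two sets $U_i=\{v\in U:\pi(v)=\pi(v_i)\}$, $i=1,2$
\end{algorithm}

The item $v_2$ exists because $p\in\pi(p)$.

\begin{lemma}
\label{lem:step}
$\algstep$ makes at most $5hdm$ queries. A reduction returns a nonempty subset of $U$ of size at most $4m/h$, and a split returns two disjoint nonempty subsets of $U$. If $U$ is valid, then the following hold against every adversary.
\begin{enumerate}
\item[(a)] In a split, both sets are valid and at least one is safe.
\item[(b)] The probability of a reduction that returns an invalid set is at most $2^{-d/2}$.
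\end{enumerate}
\end{lemma}

\begin{proof}
The pivots take at most $4hdm$ queries and the groups at most $hdm/2$. Each group has at most one undefeated item, so $|K|\le2\lceil m/h\rceil\le4m/h$. The sets of a split are disjoint because $\pi(v_1)\ne\pi(v_2)$.

If $U$ is safe, so is every nonempty subset, and (a) and (b) follow. Assume from now on that $\best\in U$.

For (a), note that $\pi(v_1)$ and $\pi(v_2)$ are both maximal under inclusion among the sets $\pi(v)$, $v\in U$. Suppose that $U_i$ contains a bad item $v$. By (F3), no member of $\pi(v)$ is near, so (F2) gives $\pi(\best)\supseteq\pi(v)$. By maximality the two sets are equal, and $\best\in U_i$. Thus each $U_i$ is valid. At most one of them contains $\best$, so at least one is safe.

For (b), consider a reduction. If some pivot is near, then $F$ is safe by (F1). If no pivot is near, then $\best\in F$ by (F2). An invalid output therefore requires both that no pivot is near and that $\best\notin K$. Let $\alpha$ be the fraction of $U$ that is near. There are two cases.
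\begin{itemize}
\item {\bf Case 1: $\alpha>1/(8h)$.} The probability that no pivot is near is at most $e^{-4hd\alpha}\le e^{-d/2}$.
\item {\bf Case 2: $\alpha\le1/(8h)$.} In each partition, the group of $\best$ contains another near item with probability at most $h\alpha\le1/8$. These events are independent and do not depend on the answers. If $\best\notin K$, then by (F2) more than $d/2$ of them occur. This has probability at most $2^d8^{-d/2}=2^{-d/2}$.\qedhere
\end{itemize}
\end{proof}

\subsection{Selection by splitting}
\label{sec:main}

A split can be used in two ways. Taking the smaller set halves the number of items. Taking one of the two sets at random gives a safe set with probability at least $1/2$. The algorithm uses the first option in a short initial phase, which makes the later rounds cheap. It then uses the second option, which lets it stop after $O(\log\frac1\delta)$ splits.

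\begin{algorithm}[ht]
\caption{$\algmain$}
\textbf{input:} $n$ items, $\delta$, an integer $2\le g\le n$\\
\qquad let $U$ be the set of all items, $\lambda=\lceil\log(2/\delta)\rceil$, $a=0$, $b=0$\\
\qquad \textbf{repeat} $\lceil\log\lambda\rceil$ times \quad (\emph{first phase})\\
\qquad\qquad \textbf{if} $|U|\le8$, \textbf{output} $\algall(U)$ and stop\\
\qquad\qquad run $\algstep(U,8,4\lambda+4)$\\
\qquad\qquad replace $U$ by the set returned, or by the smaller set in a split\\
\qquad \textbf{while} $b<\lambda$ \quad (\emph{second phase})\\
\qquad\qquad let $h_a=8g^{2^a}$\\
\qquad\qquad \textbf{if} $|U|\le h_a$, \textbf{output} $\algall(U)$ and stop\\
\qquad\qquad run $\algstep(U,h_a,4\lambda+2a+4)$\\
\qquad\qquad after a reduction, replace $U$ by the set returned and increase $a$ by $1$\\
\qquad\qquad after a split, replace $U$ by one of the two sets, chosen by a fair coin, and increase $b$ by $1$\\
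\textbf{output:} any item of $U$
\end{algorithm}

\begin{theorem}
\label{thm:main}
$\algmain$ has error $2$ with failure probability $\delta$. It makes $O(gn\log\frac1\delta)$ queries in at most
\[
\Big\lceil\log\frac{\log n}{\log g}\Big\rceil+2\Big\lceil\log\frac2\delta\Big\rceil
\]
rounds.
\end{theorem}

\begin{proof}
We first count the rounds. The first phase has at most $\lceil\log\lambda\rceil\le\lambda$ of them. The second phase has at most $\lceil\log(\log n/\log g)\rceil$ reductions, because after that many $h_a\ge n$. Its splits and its final call to $\algall$ take at most $\lambda$ rounds together.

We next count the queries. Each round of the first phase at least halves $U$. This phase therefore costs $O(\lambda n)$ and leaves $|U|\le n/\lambda$. Since $h_{a+1}=h_a^2/8$, each reduction in the second phase at least halves the product $|U|h_a$, and a split does not increase it. Hence
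\[
|U|\,h_a\le\frac{8gn}{\lambda 2^a}.
\]
By Lemma~\ref{lem:step}, a round with counter $a$ costs $O(gn(1+a)2^{-a})$. The reductions have different counters, so they cost $O(gn)$ in total. Each of the at most $\lambda$ other rounds costs $O(gn)$.

Finally we bound the failure probability. The initial set is valid. For each value of $a$, the two phases together call $\algstep$ at most $2\lambda\le2^\lambda$ times. By Lemma~\ref{lem:step}, the probability that $U$ ever becomes invalid is at most
\[
\sum_{a\ge0}2^\lambda\cdot2^{-(2\lambda+a+2)}=2^{-\lambda-1}.
\]

Suppose that $U$ stays valid. An output of $\algall$ is then good by Lemma~\ref{lem:all}. Otherwise the algorithm has tossed $\lambda$ coins. Whenever a coin is tossed for a split of a valid set, it selects a safe set with conditional probability at least $1/2$, and then all later sets are safe. So the probability that $U$ stays valid and the output is bad is at most $2^{-\lambda}$. The total is at most $\frac32\cdot2^{-\lambda}\le\delta$.
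\end{proof}

Lemma~\ref{lem:rounds} gives the matching lower bound.

\begin{corollary}
\label{cor:tradeoff}
Fix $0<\delta\le1/3$. There is a constant $C$ such that, for $Cn\le Q\le n^2$ and every $t\ge2$, the least number of rounds in which $Q$ queries give error $t$ with failure probability $\delta$ is
\[
\log\frac{\log n}{\log(Q/n)}\pm O(1).
\]
The constants depend only on $\delta$.
\end{corollary}

\begin{proof}
For the upper bound, apply Theorem~\ref{thm:main} with $g=\lfloor2Q/(Cn)\rfloor$, where $C$ is large enough that the algorithm makes at most $Q$ queries. The quantities $\log g$, $\log(Q/n)$ and $\log(9Q/n)$ are within constant factors of one another, so this bound differs from that of Lemma~\ref{lem:rounds} by $O(1)$.
\end{proof}

\subsection{Selection by scores}
\label{sec:score}

With only a few rounds, none can be spent on a split. We instead keep the items with the highest scores in random groups, and insure against the loss of $\best$. The insurance is a random kept item $y$, together with the set $W$ of items that it beat. If $\best$ was lost, then $W$ probably contains a near item. From the next round on, we consider only items that beat all of $W$.

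To \emph{play groups of size $h$} on a set $U$ of size $m$, add fewer than $h$ dummy items, split the result uniformly at random into $\lceil m/h\rceil$ groups of size $h$, and query all pairs inside each group. The dummies are treated as items of very low value, and the algorithm answers their comparisons itself. The \emph{score} of an item is its number of wins in its group.

\begin{lemma}
\label{lem:score}
Play groups of size $h$ on a set $U\ni\best$ of size $m$. Let $Z$ be the set of items whose score is at least that of $\best$ and that beat no near item in their group. Against every adversary,
\[
\EE|Z|\le4\lceil m/h\rceil\sqrt h.
\]
\end{lemma}

\begin{proof}
Number the groups so that $\best$ is in group $1$, and let $\nu_i$ be the number of items in group $i$ that are not near. By (F2), the score of $\best$ is at least $\nu_1$.

Each group has at most one near member of $Z$, since of two near items in a group one beats the other. Suppose that group $i$ has $s\ge1$ members of $Z$ that are not near. One of them loses to at least $(s-1)/2$ of the others. It beats no near item, so its score is at most $\nu_i-1-(s-1)/2$. Its score is also at least $\nu_1$, which gives $s\le2(\nu_i-\nu_1)$. Hence group $i$ contains at most $1+2(\nu_i-\nu_1)_+$ members of $Z$.

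This bound does not depend on the answers. The variables $\nu_i$ are hypergeometric, with variance at most $h/4$, and their means differ by at most $1$. Therefore
\[
\EE(\nu_i-\nu_1)_+\le1+\tfrac12\EE|\nu_i-\EE\nu_i|+\tfrac12\EE|\nu_1-\EE\nu_1|\le1+\tfrac12\sqrt h.
\]
Each group thus contributes at most $3+\sqrt h\le4\sqrt h$ in expectation.
\end{proof}

\begin{algorithm}[ht]
\caption{$\algscore$}
\textbf{input:} $n$ items, $\delta$, a number of rounds $r$, a budget $Q\ge n$\\
\qquad let $U$ be the set of all items and $W=\emptyset$\\
\qquad \textbf{for} $j=1,\ldots,r$\\
\qquad\qquad let $m=|U|$ and $h=\lfloor Q/m\rfloor$; call this round \emph{final} if $j=r$ or $h\ge m$\\
\qquad\qquad in one round, compare every item of $U$ with every item of $W$, and also\\
\qquad\qquad\qquad query all pairs of $U$ if the round is final, or play groups of size $h$ on $U$ if it is not\\
\qquad\qquad let $F=\{v\in U: v\text{ beats every item of }W\setminus\{v\}\}$\\
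\qquad\qquad \textbf{if} $F=\emptyset$, \textbf{output} $y$ and stop\\
\qquad\qquad \textbf{if} the round is final, \textbf{output} an item of $F$ with the most wins inside $F$ and stop\\
\qquad\qquad let $k=\big\lceil(4r/\delta)\lceil m/h\rceil\sqrt h\,\big\rceil$\\
\qquad\qquad replace $U$ by $k$ items of $F$ with the highest scores, or by $F$ if $|F|\le k$\\
\qquad\qquad draw $y$ uniformly from $U$, and let $W$ be the real items that $y$ beat in its group
\end{algorithm}

In the first round $F=U$, so $y$ is defined whenever it is output.

\begin{theorem}
\label{thm:score}
Fix $r\ge2$ and $\delta$. Let $c=2(3/2)^{r-1}$ and $Q=n^{1+1/(c-1)}$. Then $\algscore$ has error $2$ with failure probability $\delta$, and makes $O(Q)$ queries in at most $r$ rounds. In particular, two rounds and $O(n^{3/2})$ queries suffice.
\end{theorem}

\begin{proof}
We begin with the queries. Playing the groups costs $O(mh)=O(Q)$. The new set $W$ has fewer than $h$ items, so comparing it with the new set $U$ costs at most $mh\le Q$. A final round with $h\ge m$ queries at most $Q$ pairs of $U$.

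It remains to consider a final round with $j=r$. Each earlier round replaces the size $m$ by $m'=O(m/\sqrt h)$, so $Q/m'=\Omega((Q/m)^{3/2})$. After $r-1$ such rounds,
\[
Q/m=\Omega\big((Q/n)^{c/2}\big)=\Omega(\sqrt Q).
\]
Hence $U$ has $O(Q)$ pairs.

We turn to the error. Suppose that at some point $W$ contains a near item. By (F1), the corresponding $y$ is good, and so is every item of the next set $F$. The output is either this $y$ or a member of this $F$, so it is good.

Now consider a round that starts with $\best\in U$ and no near item in $W$. Then $\best\in F$ by (F2). If the round is final, the output is good by Lemma~\ref{lem:all}. The algorithm can therefore fail only if, in some such round that is not final, the new $U$ misses $\best$ and the new $W$ has no near item. In that case the new $U$ consists of exactly $k$ items, each with score at least that of $\best$, and $y$ belongs to the set $Z$ of Lemma~\ref{lem:score}. Since $y$ is drawn after the answers are given, this has probability at most $\EE|Z|/k\le\delta/r$. A union bound over the rounds completes the proof.
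\end{proof}

\section{A lower bound for two rounds}
\label{sec:lower}

\begin{theorem}
\label{thm:lower}
For every $t<3$, a two-round algorithm that has error $t$ with failure probability $1/20$ makes $\Omega(n^{3/2})$ queries.
\end{theorem}

We use only the values $0,1,2,3$. The adversary hides the maximum among order $n^{3/4}$ items that all do well in the first round. It also prepares $18$ explanations of its answers, each with a different maximum. Whichever item the algorithm outputs, some explanation is likely to give it the value $0$.

The difficulty is that the values must be fixed before the queries are seen, while the explanations depend on the queries. We first describe an ideal experiment in which the values may depend on the first round's queries. We then show that this dependence is too weak to be detected.

\subsection{The ideal experiment}

Let $\eta>0$ be a small absolute constant, let $n$ be large, and set
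\[
Q=\eta^2n^{3/2},\qquad D=\eta\sqrt n,\qquad \epsilon=\eta/\sqrt D.
\]
Consider an algorithm with at most $Q$ queries, and fix its random choices. Let $G$ be the graph of its first-round queries. Call an item \emph{light} if its degree in $G$ is at most $D$. At most $2Q/D=2\eta n$ items are not light. Adjacency always refers to $G$.

\paragraph{Classes and marks.}
Choose $18$ distinct items $z_{i,k,b}$ uniformly at random, where $i,k\in\ZZ_3$ and $b\in\{0,1\}$. These are the \emph{candidates}. The items $z_{i,k,0}$ and $z_{i,k,1}$ form the \emph{pair} $(i,k)$, and their \emph{class} is $i$.

Every other item $v$ independently receives a uniform class in $\ZZ_3$ and a uniform number $u_v\in[0,1]$. An item is \emph{marked} if it is a candidate, or if it is light and $u_v\le\epsilon$. Let $M_i$ be the set of marked items of class $i$.

\paragraph{First-round answers.}
Class $i$ beats class $i+1$. Within a class, a marked item beats an unmarked one. In all other cases the smaller index wins.

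Let $J_{i,k}$ be the set of non-candidates in $M_i$ that are adjacent to a member of the pair $(i,k)$. Let $I_{i,k}\subseteq J_{i,k}$ consist of those that beat a member of this pair in the first round.

\paragraph{Second-round answers.}
A repeated query receives its earlier answer. A new query is answered by the first-round rule, with three exceptions inside each $M_i$.
\begin{itemize}
\item A member of the pair $(i,k)$ loses to the items of $I_{i,k}$ and beats all other non-candidates.
\item The items of $J_{i,k}$ beat those of $J_{i,k+1}$.
\item The items of $J_{i,0}\cup J_{i,1}\cup J_{i,2}$ beat the remaining non-candidates.
\end{itemize}
If the sets $J_{i,k}$ overlap, the exceptions are ignored. Any answers are legal when all values are equal, so the algorithm's behavior and its bound on queries are defined on all these answers.

\paragraph{The regular event.}
Let $\cE$ be the event that the following four conditions hold.
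\begin{itemize}
\item[(R1)] All candidates are light.
\item[(R2)] No two candidates are joined by a path in $G$ of length at most $3$ whose inner vertices are all marked.
\item[(R3)] For each $i$, no marked item has neighbors in all three of $J_{i,0},J_{i,1},J_{i,2}$.
\item[(R4)] No second-round query consists of two candidates of the same class.
\end{itemize}
By (R2), the sets $J_{i,k}$ are disjoint on $\cE$. The next lemma is proved in Appendix~\ref{sec:app}.

\begin{lemma}
\label{lem:regular}
$\Pr(\cE)\ge1-O(\eta)-o(1)$, uniformly over the algorithm.
\end{lemma}

\paragraph{Values.}
Choose a triple $w=(i,k,b)$ uniformly, independently of everything above. We call $w$ the \emph{world}. Neither the answers nor the event $\cE$ depend on it.

In world $w$, all items of class $i+1$ have value $1$, and all items of class $i-1$ have value $2$. Among the candidates of class $i$, the item $z_{i,k,b}$ has value $3$, its partner $z_{i,k,1-b}$ has value $0$, and the other four have value $1$.

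For the remaining items of class $i$, define two sets of light non-candidates, without regard to class.
\begin{itemize}
\item $S$ consists of those adjacent to a member of the pair $(i,k)$ whose index is larger than their own. Thus $I_{i,k}=S\cap M_i$.
\item $R$ consists of those outside $S$ that are adjacent to a member of the pair $(i,k)$, of the pair $(i,k-1)$, or of the set $I_{i,k}$.
\end{itemize}
A non-candidate $v$ of class $i$ has value
\begin{equation}
\label{eq:values}
x_v=
\begin{cases}
2&\text{if }v\in S\text{ and }u_v\le\epsilon,\\
1&\text{if }v\in R\text{ and }u_v\le\epsilon,\\
1&\text{if }v\notin S\cup R\text{ and }u_v>1-\epsilon,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
So a marked non-candidate of class $i$ has value $2$ in $S$, value $1$ in $R$, and value $0$ elsewhere. An unmarked item of class $i$ has value at most $1$. The third case of~\eqref{eq:values} is there to give the items outside $S\cup R$ the same distribution of values as those in $R$.

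\subsection{Analysis of the experiment}

\begin{lemma}
\label{lem:legal}
On $\cE$, the answers satisfy~\eqref{eq:legal} in every world.
\end{lemma}

\begin{proof}
Fix $w=(i,k,b)$. Only a loss by an item of value at least $2$ can violate~\eqref{eq:legal}. There are three kinds of such items.

An item of class $i-1$ has value $2$. It loses only to items of classes $i-1$ and $i+1$, whose values are $2$ and $1$.

The item $z_{i,k,b}$ has value $3$. By (R2) and (R4), it is not compared with any candidate of class $i$. So it loses only to items of class $i-1$ and to items of $I_{i,k}$, all of value $2$.

An item $v\in I_{i,k}$ has value $2$, and loses only to items of class $i-1$ or of $M_i$. We must show that it loses to no item of $M_i$ with value $0$. A non-candidate of $M_i$ that beats $v$ either is adjacent to $v$ or belongs to $J_{i,k}\cup J_{i,k-1}$. In both cases it lies in $S\cup R$ and has value at least $1$.

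The only candidate of value $0$ is $z_{i,k,1-b}$. It loses to $v$ in any new second-round query. If it beat $v$ in the first round, then $v$ would have to be in $I_{i,k}$ for beating $z_{i,k,b}$. Then $v$ would be adjacent to both members of the pair, contrary to (R2).
\end{proof}

\begin{lemma}
\label{lem:fool}
With probability at least $\Pr(\cE)/18$, the event $\cE$ holds and the output has value $0$.
\end{lemma}

\begin{proof}
Condition on the candidates, the classes and the marks. These determine the answers, the output $v$ and whether $\cE$ holds. Assume that it does, and let $i$ be the class of $v$. There are four cases.
\begin{itemize}
\item If $v=z_{i,k,b}$, then $x_v=0$ in the world $(i,k,1-b)$.
\item If $v\in J_{i,k+1}$, then by (R2) it is not adjacent to the pairs $(i,k)$ and $(i,k-1)$, nor to $I_{i,k}$. So $v\notin S\cup R$ and $x_v=0$ in the world $(i,k,0)$.
\item If $v$ is any other marked item, then it is adjacent to no candidate of class $i$. By (R3), there is a $k$ such that $v$ has no neighbor in $J_{i,k}$. Again $x_v=0$ in the world $(i,k,0)$.
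\item If $v$ is unmarked, then $x_v=0$ in all six worlds $(i,k,b)$ unless $u_v>1-\epsilon$. The exception has conditional probability at most $\epsilon/(1-\epsilon)\le1/2$.
\end{itemize}
The world is still uniform, so in each case $x_v=0$ with conditional probability at least $1/18$.
\end{proof}

\subsection{Fixing the values in advance}

Define a distribution $\mu$ on the world, the candidates and the values as follows. Choose the world and the candidates uniformly, and give the candidates their values as above. Give every other item an independent value in $\{0,1,2\}$, with probabilities
\[
p=\Big(\frac{1-\epsilon}3,\ \frac{1+\epsilon}3,\ \frac13\Big).
\]
This distribution does not depend on the algorithm.

\begin{lemma}
\label{lem:tv}
In the ideal experiment, the joint law of the world, the candidates and the values is within total variation distance $5\eta$ of $\mu$.
\end{lemma}

\begin{proof}
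Condition on the world $(i,k,b)$ and on the candidates. This fixes $S$. Except with probability $4\eta$, both members of the pair $(i,k)$ are light, and then $|S|\le2D$.

The values of the items of $S$ are independent, with probabilities
\[
q=\Big(\frac{1-\epsilon}3,\ \frac13,\ \frac{1+\epsilon}3\Big).
\]
Now also condition on the classes and the numbers $u_v$ of the items of $S$. This fixes $I_{i,k}$, and hence $R$. By~\eqref{eq:values}, the non-candidates outside $S$ then have independent values with law $p$, whether or not they belong to $R$.

The two laws therefore differ only in having $q$ in place of $p$ on $S$. The Kullback--Leibler divergence satisfies
\[
\mathrm{KL}(q\|p)\le\sum_{j=0}^2\frac{(q_j-p_j)^2}{p_j}\le\frac{2\epsilon^2}3.
\]
By Pinsker's inequality, the conditional total variation distance is at most $\sqrt{|S|\epsilon^2/3}\le\epsilon\sqrt D=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
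Draw the world, the candidates and the values from $\mu$. On seeing $G$, the adversary samples the classes and the numbers $u_v$ from their conditional law in the ideal experiment, given this draw. The conditional law is defined because $p$ and $q$ have full support.

The adversary then gives the answers of the ideal experiment, reversing any answer that would violate~\eqref{eq:legal}. This strategy uses the queries, but needs no other knowledge of the algorithm or of its random choices.

Sampling the remaining variables from the same conditional law does not increase total variation distance. By Lemmas~\ref{lem:regular}--\ref{lem:tv}, for every fixing of the algorithm's random choices, the output has value $0$ with probability at least
\[
\frac{1-O(\eta)-o(1)}{18}-5\eta.
\]
This exceeds $1/20$ when $\eta$ is a small enough constant and $n$ is large. By averaging, the randomized algorithm outputs an item of value $0$ with probability above $1/20$ on some fixed input. The maximum of that input is $3$, so the error exceeds $t$.
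\end{proof}

Our results determine the query complexity for two rounds, and the number of rounds up to an additive constant for every fixed $\delta\le1/3$. They do not determine the following.

\begin{openq}
What is the exact exponent of the query complexity of error $2$ in $r$ rounds, for fixed $r\ge3$? With $O(n\log\frac1\delta)$ queries, how must the number of rounds grow as $\delta\to0$?
\end{openq}

\appendix

\section{Proof of Lemma~\ref{lem:regular}}
\label{sec:app}

Condition (R1) fails with probability at most $18\cdot2\eta$.

Suppose that (R1) holds and (R2) fails, and take a shortest offending path. All its vertices are light, and its inner vertices are not candidates. There are at most $nD^\ell$ paths of length $\ell$ on light vertices. For each of them, the probability that its ends are candidates and its inner vertices are marked non-candidates is $O(\epsilon^{\ell-1}/n^2)$. The probability of this case is therefore
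\[
O\Big(\frac{D+\epsilon D^2+\epsilon^2D^3}n\Big)=O(\eta^4)+o(1).
\]

Suppose that (R1) and (R2) hold and that (R3) fails at an item $v$. By (R2), the item $v$ is not a candidate and the sets $J_{i,k}$ are disjoint. So $v$ is joined to three candidates by paths of length $2$ that share only $v$. The item $v$ and the three middle vertices are marked non-candidates. There are at most $nD^6$ such configurations on light vertices, and each occurs with probability $O(\epsilon^4/n^3)$. The probability of this case is
\[
O\big(\epsilon^4D^6/n^2\big)=O(\eta^8).
\]

For (R4), condition on (R1). The number of non-candidates in $M_i$ is binomial, with mean at least $\epsilon((1-2\eta)n-18)/3$. Since $\epsilon n\to\infty$, all three sets $M_i$ have size at least $\epsilon n/6$ with probability $1-o(1)$.

Now condition also on the classes and the marks of all items, but not on which items are the candidates. Every choice of six distinct candidates from each $M_i$ produces these classes and marks with the same probability. So the candidates are uniform among these choices. The first-round answers depend only on the classes and the marks, so the second-round queries are now fixed. There are at most $Q$ of them, and each class has $15$ pairs of candidates. When the sets $M_i$ have the size above, (R4) thus fails with conditional probability at most
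\[
\sum_{i\in\ZZ_3}\frac{15\,Q}{\binom{|M_i|}2}=O\Big(\frac Q{\epsilon^2n^2}\Big)=O(\eta).
\]
Adding the four bounds proves the lemma.\qed

\end{document}
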